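\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Exact orders in $L_p$, $0<p<1$]{Exact-order inequalities for best approximations and moduli of smoothness of functions and their derivatives in $L_p$, $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{41A10, 41A15, 41A17, 41A25, 41A28, 42A10}
\keywords{$L_p$ with $p<1$, moduli of smoothness, best approximation, simultaneous approximation, majorants, amalgam spaces}

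\begin{abstract}
We determine, up to constant factors, how large the moduli of smoothness and the best approximations of a function in $L_p$, $0<p<1$, can be when those of its derivative have a prescribed majorant. In particular, if $f^{(r-1)}$ is absolutely continuous and $\Phi(u)=\min(u,u^p)$, then
$$
\w_{r+k}(f,\delta)_p\le C\delta^{r-1}\inf\bigg\{\lambda>0:\ \int_0^\delta\Phi\bigg(\frac{\w_k(f^{(r)},t)_p}{\lambda t^{1/p-1}}\bigg)\frac{dt}{t}\le\frac1\delta\bigg\},
$$
and this bound is attained in order for every majorant of $\w_k(f^{(r)},\cdot)_p$ and every small $\delta$. It strengthens inequalities of Kolomoitsev and of Kolomoitsev and Lomako. For algebraic polynomials we also find the exact order, and the smoothness of the derivative needed for direct and simultaneous approximation drops from $2/p-2$ to the optimal value $1/p-1$.
\end{abstract}

\maketitle

\section{Introduction}

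Let $A$ denote the circle $\T=\R/2\pi\Z$ or a segment, and put $\|f\|_p=(\int_A|f|^p)^{1/p}$. The modulus of smoothness of order $k\in\N$ is
\begin{equation}\label{mod}
\w_k(f,\delta)_p=\sup_{0<h\le\delta}\|\Delta_h^kf\|_p,\qquad
\Delta_h^kf(x)=\sum_{\nu\ge0}(-1)^\nu\binom k\nu f(x-\nu h).
\end{equation}
On a segment, one integrates over those $x$ at which the difference is defined. For periodic $f$, we write $E_n(f)_p$ for the distance in $L_p(\T)$ from $f$ to the space $\cT_n$ of trigonometric polynomials of degree at most $n$.

If $1\le p<\infty$ and $f^{(r-1)}$ is absolutely continuous, then
\begin{equation}\label{classical}
\w_{r+k}(f,\delta)_p\le\delta^r\w_k(f^{(r)},\delta)_p,\qquad E_n(f)_p\le Cn^{-r}E_n(f^{(r)})_p
\end{equation}
(see \cite[pp.~46, 206]{DL}). Both estimates break down for $p<1$ (see \cite[p.~188]{PP} and \cite{Kop95}), although the weak-type estimates in the opposite direction survive \cite{DT07,Iv}.

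From now on
$$
0<p<1,\qquad \sigma=\frac1p-1,\qquad \Phi(u)=\min(u,u^p).
$$
Kolomoitsev \cite{K18} found the following substitutes for \eqref{classical}:
\begin{gather}
\w_{r+k}(f,\delta)_p\le C\delta^{r+\sigma}\bigg(\int_0^\delta\Big(\frac{\w_k(f^{(r)},t)_p}{t^\sigma}\Big)^p\frac{dt}t\bigg)^{1/p},\label{K1}\\
E_n(f)_p\le Cn^{-r}\bigg(E_n(f^{(r)})_p+n^{-\sigma}\Big(\sum_{\nu>n}\nu^{-p}E_\nu(f^{(r)})_p^p\Big)^{1/p}\bigg).\label{K2}
\end{gather}
Kolomoitsev and Lomako \cite{KL} extended them, in the same form, to fractional orders. We know of no later improvement; see \cite{KT} for a survey of related inequalities. It is shown in \cite{K18} that the power weights under the integral and the sum cannot be weakened. This does not determine the true size of the left-hand sides, nor the condition under which a bound exists at all.

We answer both questions. For a non-decreasing function $\w\ge0$ on $(0,1]$ and $0<\delta\le1$, put
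\begin{equation}\label{defM}
\cM(\w,\delta)=\frac1\delta\inf\bigg\{\lambda>0:\ \int_0^\delta\Phi\Big(\frac{\w(t)}{\lambda t^\sigma}\Big)\frac{dt}t\le\frac1\delta\bigg\},
\end{equation}
where $\inf\emptyset=\infty$. Call $\w$ a \emph{$k$-majorant} if, in addition, $\w(t)t^{-k-\sigma}$ is non-increasing. Every modulus $\w_k(g,\cdot)_p$ is equivalent to a $k$-majorant, because $\w_k(g,\lambda t)_p\le C\lambda^{k+\sigma}\w_k(g,t)_p$ for $\lambda\ge1$ \cite[Ch.~12, \S5]{DL}. Our main result is the inequality
\begin{equation}\label{main}
\w_{r+k}(f,\delta)_p\le C\delta^r\cM\big(\w_k(f^{(r)},\cdot)_p,\delta\big)
\end{equation}
together with its converse: for every $k$-majorant $\w$,
\begin{equation}\label{mainsharp}
\sup\big\{\w_{r+k}(f,\delta)_p:\ \w_k(f^{(r)},t)_p\le\w(t),\ 0<t\le1\big\}\asymp\delta^r\cM(\w,\delta),
\end{equation}
with constants independent of $\w$ and $\delta$ (Theorems~\ref{thMod}, \ref{thSharp} and~\ref{thS}). Inequality \eqref{K1} follows from \eqref{main} on replacing $\Phi(u)$ by the larger function $u^p$. The supremum in \eqref{mainsharp} is finite exactly when $\int_0^1\w(t)t^{-1/p}\,dt<\infty$.

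For example, let $\w(t)\asymp t^\sigma\log^{-\gamma}(2/t)$ with $1<\gamma<1/p$. Then the right-hand side of \eqref{K1} is infinite. Passing to $L_1$ by H\"older's inequality and then using \eqref{classical} and Ulyanov's inequality \cite{DT05} gives the bound $\delta^r\log^{1-\gamma}(2/\delta)$. The true order is $\delta^{r+\gamma-1}$ (Corollary~\ref{corLog}). Thus a logarithmic gain in the smoothness of the derivative gives a power gain for the function.

Best approximations are governed by a discrete version of \eqref{defM}. For non-negative sequences $b=(b_j)_{j\ge0}$ and $\e=(\e_\nu)$, put
\begin{equation}\label{defR}
\begin{gathered}
\Lambda_n(b)=\inf\Big\{\lambda>0:\ \sum_{j\ge0}\Phi(b_j/\lambda)\le n\Big\},\\
\cR_n(\e)=n\Lambda_n\Big(\big((2^jn)^\sigma\e_{2^jn}\big)_{j\ge0}\Big).
\end{gathered}
\end{equation}
We show that $n^{-r}\cR_n(\e)$ is the exact order of $\sup E_n(f)_p$ over all $f$ with $E_\nu(f^{(r)})_p\le\e_\nu$, for any non-increasing $\e$. On the circle, all results are proved for fractional orders as well.

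The gain is larger for algebraic polynomials on $[-1,1]$, where simultaneous approximation in the classical form is impossible \cite{Di}. Let $\e_\nu$ be the error of approximation of $f^{(r)}$ by polynomials of degree $\nu-r$ with the weight $(1-x^2)^{r/2}$. The estimate in \cite[Section~4]{K18} reads
\begin{equation}\label{K3}
E_n(f)_p\le Cn^{-r}\bigg(\e_n+n^{-2\sigma}\Big(\sum_{\nu>n}\nu^{1-2p}\e_\nu^p\Big)^{1/p}\bigg).
\end{equation}
For $\e_\nu=\nu^{-\gamma}$ it requires $\gamma>2\sigma$. We prove that the exact order is again $n^{-r}\cR_n(\e)$, so the correct condition is $\gamma>\sigma$ (Theorems~\ref{thA} and~\ref{thASharp}).

As in \cite{K18}, the upper bounds start from a telescoping series of best approximants of the derivative. The new step is to sum this series in $L_1$ on each interval of length about $1/n$, and only then to take the $\ell_p$-sum over the intervals. In other words, we work in an amalgam space \cite{FS}. Several other ingredients are known, and we credit them where they occur.

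Section~2 deals with periodic functions: best approximations in Subsection~2.1, moduli of smoothness in Subsection~2.2, and the lower bounds in Subsection~2.3. Section~3 treats splines and moduli on a segment. Section~4 treats algebraic polynomials and the Ditzian--Totik moduli.

Unless stated otherwise, $C$, $c$ and the constants in $\asymp$ are positive and depend only on $p$ and on the orders of the derivatives and moduli involved.

\section{Trigonometric approximation. Moduli of smoothness on the circle}

Here $A=\T$. For $\alpha>0$, the Weyl derivative $f^{(\alpha)}$ is obtained by multiplying the $\nu$th Fourier coefficient of $f$ by $(\ii\nu)^\alpha$; principal branches are used throughout. Let $W_1^\alpha$ be the set of $f\in L_1(\T)$ with $f^{(\alpha)}\in L_1(\T)$. For $r\in\N$, the class $W_1^r$ consists of the functions with absolutely continuous $f^{(r-1)}$. We call $\beta$ \emph{admissible} if $\beta\in\N\cup(\sigma,\infty)$. In this case $\sum_\nu|\binom\beta\nu|^p<\infty$.

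\subsection{Estimates of the best trigonometric approximation}

The following theorem strengthens \eqref{K2} and the results on simultaneous approximation in \cite{K18,KL}.

\begin{theorem}\label{thE}
Let $\alpha>0$, $f\in W_1^\alpha$, and $\e_\nu=E_\nu(f^{(\alpha)})_p$. For each $n\in\N$ there is $T\in\cT_n$ such that
\begin{equation}\label{eqE}
n^\alpha\|f-T\|_p+\|f^{(\alpha)}-T^{(\alpha)}\|_p\le C\cR_n(\e).
\end{equation}
In particular, $E_n(f)_p\le Cn^{-\alpha}\cR_n(\e)$. If $\alpha$ is admissible, any best approximant of $f$ can be taken as $T$.
\end{theorem}

We first record some properties of $\Lambda_n$. The function $\Phi$ is increasing and concave, hence subadditive. Also
$$
\Phi(tu)\le\max(t,t^p)\Phi(u),\qquad u^p\le1+\Phi(u),\qquad \Phi(u)\le u^q\quad(p\le q\le1).
$$
Therefore $\Lambda_n$ is monotone and homogeneous, $\Lambda_n(b)$ is the supremum of its values on the finite truncations of $b$, and $\Lambda_n(b)<\infty$ if and only if $b\in\ell_1$. Moreover,
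\begin{gather}
\sum_j\Phi(b_j/\lambda)\le Kn,\ K\ge1\quad\Longrightarrow\quad\Lambda_n(b)\le K^{1/p}\lambda,\label{L1}\\
\Lambda_n(b+b')\le2^{1/p}\max\{\Lambda_n(b),\Lambda_n(b')\},\label{L2}\\
n^{-1/p}\sup_jb_j\le\Lambda_n(b)\le n^{-1/q}\|b\|_{\ell_q},\qquad p\le q\le1.\label{L3}
\end{gather}
For non-increasing $\e$, \eqref{L3} with $q=p$ gives
\begin{equation}\label{compare}
\e_n\le\cR_n(\e)\le C\bigg(\e_n+n^{-\sigma}\Big(\sum_{\nu>n}\nu^{-p}\e_\nu^p\Big)^{1/p}\bigg).
\end{equation}
Thus Theorem~\ref{thE} contains \eqref{K2}. It gives a finite bound as soon as $\sum_\nu\nu^{\sigma-1}\e_\nu<\infty$.

The proof rests on three lemmas. The first explains the role of $\Lambda_n$. It is a variant, for the couple $(\ell_p,\ell_1)$, of Montgomery-Smith's description of the $K$-functional of $(\ell_1,\ell_2)$ by partitions \cite{MS}.

\begin{lemma}\label{lemPart}
{\rm(i)} If $a_{ij}\ge0$ and $\sum_{i=1}^na_{ij}^p\le b_j^p$ for all $j$, then
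$$
\sum_{i=1}^n\Big(\sum_ja_{ij}\Big)^p\le2n\Lambda_n(b)^p.
$$
{\rm(ii)} If $b$ has finite support, the support can be split into sets $\Gamma_1,\dots,\Gamma_n$, possibly empty, such that the sums $m_i=\sum_{j\in\Gamma_i}b_j$ satisfy $\sum_im_i^p\ge\frac n2\Lambda_n(b)^p$.
\end{lemma}

\begin{proof}
(i) By homogeneity it suffices to bound the sum by $2n$ when $\sum_j\Phi(b_j)\le n$. Since $\sum_ia_{ij}\le b_j$, we have $\sum_i\Phi(a_{ij})\le\min(b_j,b_j^p)=\Phi(b_j)$. Hence
$$
\sum_i\Big(\sum_ja_{ij}\Big)^p\le n+\sum_i\Phi\Big(\sum_ja_{ij}\Big)\le n+\sum_j\Phi(b_j)\le2n.
$$

(ii) Assume $\Lambda_n(b)=1$, so that $\sum_j\Phi(b_j)=n$. Put each index with $b_j\ge1$ in a set of its own. Collect the other indices one after another, and close a set as soon as its sum reaches $1$. Every set, with at most one exception, contributes at least $1$ to $\sum_j\Phi(b_j)$. So there are at most $n$ non-empty sets. For sets of the first kind $m_i^p=\Phi(b_j)$. For the others $m_i<2$, whence $m_i^p\ge m_i/2=\frac12\sum_{j\in\Gamma_i}\Phi(b_j)$. Now sum over $i$.
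\end{proof}

Divide $A$ (the circle or a fixed segment) into $n$ equal intervals $I_1,\dots,I_n$, and put
$$
[H]_n=\bigg(\sum_{i=1}^n\Big(\int_{I_i}|H|\Big)^p\bigg)^{1/p}.
$$
By H\"older's inequality,
\begin{equation}\label{holder}
\|H\|_p\le Cn^{-\sigma}[H]_n.
\end{equation}

\begin{lemma}\label{lemSum}
Let $H,H_0,H_1,\ldots\in L_p(A)$, and let $\e_{2^jn}$ be non-increasing in $j$. Suppose that for all $j\ge0$
$$
\|H-H_j\|_p\le\e_{2^jn},\qquad [H_{j+1}-H_j]_n\le K(2^jn)^\sigma\|H_{j+1}-H_j\|_p.
$$
Then $[H-H_0]_n\le CKn^\sigma\cR_n(\e)$.
\end{lemma}

\begin{proof}
We may assume $\cR_n(\e)<\infty$. Then $H_j\to H$ in $L_p$, a subsequence converges a.e., and so $|H-H_0|\le\sum_j|H_{j+1}-H_j|$ a.e. Apply Lemma~\ref{lemPart}(i) with $a_{ij}=\int_{I_i}|H_{j+1}-H_j|$ and $b_j=2^{1/p}K(2^jn)^\sigma\e_{2^jn}$.
\end{proof}

The third lemma is an inequality of Plancherel--P\'olya type, with the classical proof. The weight will be needed in Section~4.

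\begin{lemma}\label{lemPP}
Let $a\ge0$, $1\le n\le s$, $T\in\cT_s$, and $H(x)=|\sin x|^aT(x)$. Then $[H]_n\le C(p,a)s^\sigma\|H\|_p$.
\end{lemma}

\begin{proof}
The function $u(z)=|\sin z|^{ap}|T(z)|^p$ is subharmonic in the plane. For $z=x+\ii y$ and $w=e^{\ii z}$ we have
$$
e^{-(s+a)py}u(z)=|(1-w^2)/2|^{ap}\,|w^sT(z)|^p,
$$
and $w^sT(z)$ is a polynomial in $w$. The right-hand side is subharmonic in $w$, so its circular means increase with $|w|$. This and the symmetric argument for $y<0$ give
$$
\int_0^{2\pi}u(x+\ii y)\,dx\le e^{(s+a)p|y|}\|H\|_p^p.
$$
Split each $I_i$ into intervals $J$ with $1/s\le|J|\le2/s$. The sub-mean value inequality on discs of radius $1/s$ yields
$$
\sum_J\max_Ju\le Cs^2\int_{-1/s}^{1/s}\int_0^{2\pi}u(x+\ii y)\,dx\,dy\le Cs\|H\|_p^p.
$$
It remains to note that $[H]_n^p\le(2/s)^p\sum_J\max_Ju$.
\end{proof}

We also need some notation for kernels. On $\T$, let $G*H=\int_0^{2\pi}G(\cdot-t)H(t)\,dt$. The convolution of functions supported on $I_i$ and $I_l$ is supported on two of the intervals. Hence
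\begin{equation}\label{conv}
[G*H]_n^p\le2[G]_n^p[H]_n^p.
\end{equation}
Let $W$ be the complete $p$-normed space of functions on $\R$ with
$$
[G]^p=\sum_{m\in\Z}\Big(\int_m^{m+1}|G|\Big)^p<\infty.
$$
The analogue of \eqref{conv} holds in $W$, and a translation at most doubles $[G]^p$. Put $\widehat G(\xi)=\int_\R G(x)e^{-\ii x\xi}dx$. If $\widehat G$ is smooth and supported in $[-2,2]$, and $N>1/p$ is a fixed integer, then integration by parts gives
\begin{equation}\label{smooth}
[G]\le C\|\widehat G\|_{C^N}.
\end{equation}
For $s>0$ define the dilation and its periodization by
$$
G_{(s)}(x)=sG(sx),\qquad G_s(x)=\sum_{m\in\Z}G_{(s)}(x+2\pi m).
$$
Convolution with $G_s$ multiplies the $\nu$th Fourier coefficient by $\widehat G(\nu/s)$. If $\R$ is tiled by intervals of length at least $1$, a unit interval overlaps at most two of them. This gives the first two of the following estimates; the third follows from H\"older's inequality:
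\begin{equation}\label{dil}
\begin{gathered}
{[G_{(s)}]}^p\le2[G]^p\quad(s\ge1),\qquad [G_s]_n^p\le2[G]^p\quad(s\ge n),\\
\|G_s\|_p\le s^{-\sigma}[G]\quad(s>0).
\end{gathered}
\end{equation}

Fix a real even $v\in C^\infty(\R)$ equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. Define $V$, $\zeta$ and $\kappa=\kappa^\alpha$ by
\begin{equation}\label{kappa}
\widehat V=v,\qquad\widehat\zeta(\xi)=\frac{v(\xi/2)-v(\xi)}{(\ii\xi)^\alpha},\qquad\kappa=\sum_{l\ge0}2^{-l\alpha}\zeta_{(2^l)}.
\end{equation}
By \eqref{smooth} and \eqref{dil}, all three functions belong to $W$. Also $\widehat\kappa(\xi)=(1-v(\xi))(\ii\xi)^{-\alpha}$.

\begin{proof}[Proof of Theorem~\ref{thE}]
Let $g=f^{(\alpha)}$, and let $U_j\in\cT_{2^jn}$ be best approximants of $g$. Lemmas~\ref{lemSum} and~\ref{lemPP} give
\begin{equation}\label{gU}
[g-U_0]_n\le Cn^\sigma\cR_n(\e).
\end{equation}
Choose $Q\in\cT_n$ such that $Q^{(\alpha)}-U_0$ is constant, and put $T=Q+V_n*(f-Q)\in\cT_n$. Comparing Fourier coefficients, we find
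$$
f-T=n^{-\alpha}\kappa_n*(g-U_0),\qquad g-T^{(\alpha)}=(g-U_0)-V_n*(g-U_0).
$$
Now \eqref{eqE} follows from \eqref{holder}, \eqref{conv}, \eqref{dil} and \eqref{gU}.

For admissible $\alpha$, Bernstein's inequality $\|P^{(\alpha)}\|_p\le Cn^\alpha\|P\|_p$ holds for $P\in\cT_n$ (see \cite{Iv} for $\alpha\in\N$ and \cite{BL} for $\alpha>\sigma$). If $T^*$ is a best approximant of $f$, then $\|T-T^*\|_p\le C\|f-T\|_p$. Applying Bernstein's inequality to $T-T^*$ gives \eqref{eqE} for $T^*$.
\end{proof}

\subsection{Estimates of moduli of smoothness}

For admissible $\beta$, define $\w_\beta$ by \eqref{mod} with $k=\beta$, and define $\beta$-majorants as in the Introduction. We use positive steps only, whereas \cite{KL} allows both signs. For integer orders this makes no difference.

\begin{theorem}\label{thMod}
Let $\alpha>0$, let $\beta$, $\beta'$ and $\alpha+\beta$ be admissible, and let $f\in W_1^\alpha$. Then for $0<\delta\le1$
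\begin{equation}\label{eqMod}
\w_{\alpha+\beta}(f,\delta)_p\le C\delta^\alpha\Big(\w_\beta(f^{(\alpha)},\delta)_p+\cM\big(\w_{\beta'}(f^{(\alpha)},\cdot)_p,\delta\big)\Big).
\end{equation}
If $\beta'=\beta$, the first term on the right can be omitted.
\end{theorem}

We use three standard properties, valid for admissible $\beta$:
\begin{equation}\label{props}
\begin{gathered}
\w_\beta(g,t)_p\le C\|g\|_p,\qquad\w_\beta(g,2t)_p\le C\w_\beta(g,t)_p,\\
E_n(g)_p\le C\w_\beta(g,1/n)_p.
\end{gathered}
\end{equation}
The first two follow from $\sum_\nu|\binom\beta\nu|^p<\infty$ and $(1-z^2)^\beta=(1+z)^\beta(1-z)^\beta$. The third is Jackson's theorem \cite{SO} for $\beta\in\N$. Other $\beta$ reduce to this case by writing $\Delta_h^k=\Delta_h^{k-\beta}\Delta_h^\beta$ with an integer $k>\beta+\sigma$.

Next, let $\w$ be non-decreasing with $\w(t)\le K\w(t/2)$, and let $n=\lfloor1/\delta\rfloor$. For $2^{-j-1}\delta\le t\le2^{-j}\delta$ we have $\w(t)t^{-\sigma}\asymp(2^jn)^\sigma\w(1/(2^jn))$. By \eqref{L1} and its integral analogue,
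\begin{equation}\label{MR}
\cM(\w,\delta)\asymp\cR_n\big((\w(1/\nu))_\nu\big)\ge\w(1/n),
\end{equation}
with constants depending on $p$ and $K$.

Finally, put $d_\alpha(\xi)=(1-e^{-\ii\xi})^\alpha(\ii\xi)^{-\alpha}$. On $(-2\pi,2\pi)$ this function equals $e^{-\ii\alpha\xi/2}\big(\frac{\sin(\xi/2)}{\xi/2}\big)^\alpha$, so it is smooth there and $d_\alpha(0)=1$.

\begin{proof}[Proof of Theorem~\ref{thMod}]
Let $g=f^{(\alpha)}$ and $n=\lfloor1/\delta\rfloor$, and take $T$ and $\e$ from Theorem~\ref{thE}. For $0<h\le\delta$ we have
$$
\Delta_h^{\alpha+\beta}T=h^\alpha G_n*\Delta_h^\beta T^{(\alpha)},\qquad\text{where}\quad\widehat G(\xi)=d_\alpha(nh\xi)v(\xi/2).
$$
Since $nh\le1$, \eqref{smooth} gives $[G]\le C$. By \eqref{holder}, \eqref{conv}, \eqref{dil} and Lemma~\ref{lemPP}, we have $\|G_n*P\|_p\le C\|P\|_p$ for $P\in\cT_n$. Therefore
\begin{align*}
\w_{\alpha+\beta}(f,\delta)_p&\le C\big(\|f-T\|_p+\delta^\alpha\w_\beta(T^{(\alpha)},\delta)_p\big)\\
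&\le C\delta^\alpha\big(\w_\beta(g,\delta)_p+\cR_n(\e)\big).
\end{align*}
By \eqref{props}, $\e_\nu\le C\w_{\beta'}(g,1/\nu)_p$. Both assertions now follow from \eqref{MR}.
\end{proof}

Since $\Phi(u)\le u^q$, we obtain a scale of inequalities whose endpoint $q=p$ is \eqref{K1}.

\begin{corollary}
Under the assumptions of Theorem~\ref{thMod}, for $p\le q\le1$,
$$
\w_{\alpha+\beta}(f,\delta)_p\le C\delta^{\alpha+\frac1q-1}\bigg(\int_0^\delta\Big(\frac{\w_\beta(f^{(\alpha)},t)_p}{t^\sigma}\Big)^q\frac{dt}t\bigg)^{1/q}.
$$
\end{corollary}

\subsection{Sharpness for every majorant}

\begin{theorem}\label{thSharp}
Let $\alpha>0$ and $n\in\N$.

{\rm(i)} For every non-increasing sequence $\e_\nu\ge0$,
$$
\sup\big\{E_n(f)_p:\ f\in W_1^\alpha,\ E_\nu(f^{(\alpha)})_p\le\e_\nu\ \text{for all }\nu\in\N\big\}\asymp n^{-\alpha}\cR_n(\e).
$$

{\rm(ii)} Let $\beta$ and $\alpha+\beta$ be admissible, and let $\w$ be a $\beta$-majorant. Let $\mathcal F$ be the class of $f\in W_1^\alpha$ with $\w_\beta(f^{(\alpha)},t)_p\le\w(t)$ for $0<t\le1$. Then for $0<\delta\le1$
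$$
\sup_{f\in\mathcal F}\w_{\alpha+\beta}(f,\delta)_p\asymp\delta^\alpha\cM(\w,\delta),\qquad
\sup_{f\in\mathcal F}E_n(f)_p\asymp n^{-\alpha}\cM(\w,1/n).
$$

The constants do not depend on $\e$, $\w$, $n$ or $\delta$. Infinite values are allowed on both sides.
\end{theorem}

The derivative of an extremal function will be a sum of peaks of widths $(2^jn)^{-1}$, distributed among $n$ points according to Lemma~\ref{lemPart}(ii). To keep this sum below the majorant, we must discard some scales. The next lemma does this in the spirit of Oskolkov's discretization of moduli of continuity \cite{Osk}.

\begin{lemma}\label{lemThin}
Let $b$ have finite support, and let $a>0$. There is a subset $J$ of the support such that $b_i\le2^{a|i-j|}b_j$ for all $j\in J$ and all $i$, and $\Lambda_n(b)\le C(p,a)\Lambda_n(b\one_J)$ for all $n$.
\end{lemma}

\begin{proof}
Let $J$ consist of all $j$ in the support with the first property. For $i$ in the support, choose $j$ maximizing $2^{-a|i-j|}b_j$. Then $b_i\le2^{-a|i-j|}b_j$. For every $l$ we have $b_l\le2^{a(|i-l|-|i-j|)}b_j\le2^{a|l-j|}b_j$, so $j\in J$. Consequently
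$$
\sum_i\Phi(b_i/\lambda)\le\sum_{j\in J}\sum_i2^{-ap|i-j|}\Phi(b_j/\lambda)\le C\sum_{j\in J}\Phi(b_j/\lambda),
$$
and \eqref{L1} applies.
\end{proof}

\begin{lemma}\label{lemLow}
Let $\alpha>0$. Let $\psi\in W$ be such that $\widehat\psi$ is smooth on $(-3,3)$ and $\widehat\psi(0)=1$. There are $j_0\in\N$ and $c>0$, depending only on $p$, $\alpha$ and $\psi$, with the following property. For every $n$ and every $b$ with finite support in $[j_0,\infty)$, there are points $y_j$ such that any $f\in W_1^\alpha$ with
\begin{equation}\label{extremal}
f^{(\alpha)}=\sum_jb_j\Big(\psi_{2^jn}(\cdot-y_j)-\frac1{2\pi}\Big)
\end{equation}
satisfies $E_n(f)_p\ge cn^{1-\alpha}\Lambda_n(b)$.
\end{lemma}

\begin{proof}
Put $\eta=\min(1,\alpha/2)$. We first show that
\begin{equation}\label{rate}
[\kappa*\psi_{(\rho)}-\kappa]\le C\rho^{-\eta},\qquad\rho\ge1.
\end{equation}
The quantity $[\zeta_{(2^l)}*\psi_{(\rho)}-\zeta_{(2^l)}]$ is bounded uniformly in $l$ and $\rho$. If $2^l\le\rho$, the function inside is the dilation by $2^l$ of a function with Fourier transform $\widehat\zeta(\xi)(\widehat\psi(2^l\xi/\rho)-1)$. By \eqref{smooth} and \eqref{dil}, the quantity is then at most $C2^l/\rho$. So it is at most $C(2^l/\rho)^\eta$ for all $l$. Summing the series in \eqref{kappa} gives \eqref{rate}.

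Fix a smooth $2\pi$-periodic function $\chi(\xi)=\sum_l\chi_le^{\ii l\xi}$ which vanishes on $[-1,1]$ but not identically. Put $u=\sum_l\chi_l\kappa(\cdot+l)$. Since $\sum_l|\chi_l|^p<\infty$, we have $u\in W$, and \eqref{rate} holds with $u$ in place of $\kappa$. Also $\widehat u(\xi)=\chi(\xi)(\ii\xi)^{-\alpha}$, so $c_0=\int_\R|u|^p>0$. Choose $L\in\N$ with $\int_{|y|>\pi L}|u|^p\le c_0/4$, and let $s=Ln$.

The operator $\Theta f=\sum_l\chi_lf(\cdot+l/s)$ is bounded in $L_p(\T)$, uniformly in $s$. It multiplies the $\nu$th Fourier coefficient by $\chi(\nu/s)$, so it annihilates $\cT_n$. Hence
\begin{equation}\label{Theta}
\|\Theta f\|_p\le CE_n(f)_p.
\end{equation}
Take $\Gamma_i$ and $m_i$ from Lemma~\ref{lemPart}(ii), and set $y_j=2\pi i/n$ for $j\in\Gamma_i$. Comparing Fourier coefficients, we find
$$
s^\alpha\Theta f=\sum_jb_j\big(u*\psi_{(2^j/L)}\big)_s(\cdot-y_j).
$$
We compare this function with $Y=\sum_{i=1}^nm_iu_s(\cdot-2\pi i/n)$.

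Extend $m_i$ to $\Z$ with period $n$. Then $Y(y/s)=s\sum_{i\in\Z}m_iu(y-2\pi Li)$. On the interval $|y-2\pi Li|<\pi L$, separate the $i$th term from the rest by the $p$-triangle inequality. Integrating and summing over $1\le i\le n$, we obtain
$$
\|Y\|_p^p\ge s^{p-1}\sum_{i=1}^nm_i^p\bigg(\int_{|y|<\pi L}|u|^p-\int_{|y|>\pi L}|u|^p\bigg)\ge\frac{c_0}4s^{p-1}n\Lambda_n(b)^p.
$$
On the other hand, if $2^{j_0}\ge L$, then \eqref{dil}, \eqref{rate} for $u$, and \eqref{L3} give
$$
\|s^\alpha\Theta f-Y\|_p^p\le Cs^{p-1}\sum_{j\ge j_0}b_j^p(L2^{-j})^{\eta p}\le C(L2^{-j_0})^{\eta p}s^{p-1}n\Lambda_n(b)^p.
$$
Choose $j_0$ so large that the right-hand side is at most half of the lower bound for $\|Y\|_p^p$. Then $\|\Theta f\|_p\ge cs^{-\alpha-\sigma}n^{1/p}\Lambda_n(b)$, and \eqref{Theta} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thSharp}]
The upper bounds follow from Theorems~\ref{thE} and~\ref{thMod}, \eqref{props} and \eqref{MR}. For the lower bounds, write $s_j=2^jn$.

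(i) Denote the supremum by $X$, and let $b_j=s_j^\sigma\e_{s_j}$. Take $\psi=V$ and the corresponding $j_0$, and fix $j_1>j_0$. Apply Lemma~\ref{lemThin} to $b\one_{[j_0,j_1]}$ with $a=\sigma/2$, and then Lemma~\ref{lemLow} to $b\one_J$. This gives a function $f$.

For $j<l$ in $J$ we have $\e_{s_l}\le2^{-\sigma(l-j)/2}\e_{s_j}$. Since $V_{s_j}\in\cT_{s_j}$, \eqref{dil} gives
\begin{equation}\label{geom}
E_\nu(f^{(\alpha)})_p^p\le C\sum_{j\in J,\ s_j>\nu}\e_{s_j}^p\le C\e_\nu^p.
\end{equation}
So $cf$ belongs to the class. Letting $j_1\to\infty$, we obtain $X\ge cn^{1-\alpha}\Lambda_n(b\one_{[j_0,\infty)})$.

By \eqref{L3}, $n\Lambda_n(b\one_{[0,j_0)})\le C\e_n$. In view of \eqref{L2}, it remains to show that $X\ge cn^{-\alpha}\e_n$. The function $c\e_nn^{-\alpha}\cos(n+1)x$ belongs to the class. For $T\in\cT_n$, the function $e^{\ii(n+1)x}(\cos(n+1)x-T(x))$ is a polynomial in $e^{\ii x}$ with constant term $1/2$. By Jensen's formula,
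\begin{equation}\label{jensen}
\frac1{2\pi}\int_0^{2\pi}\log|\cos(n+1)x-T(x)|\,dx\ge-\log2.
\end{equation}
Jensen's inequality now gives $E_n(\cos(n+1)x)_p\ge c$, as required.

(ii) Let $b_j=s_j^\sigma\w(1/s_j)$. We take for $\psi$ the B-spline of order $\beta$, defined by $\widehat\psi=d_\beta$ (see \cite{UB} for fractional orders). It belongs to $W$, because $\psi=G+\Delta_1^\beta\kappa^\beta$ with $\widehat G=vd_\beta$. Comparing Fourier coefficients, we see that
$$
\Delta_h^\beta\psi_s=(hs)^\beta\Delta_{1/s}^\beta\psi_{1/h}.
$$
Together with \eqref{dil} and \eqref{props}, this gives $\w_\beta(\psi_s,t)_p\le Cs^{-\sigma}\min(1,ts)^{\beta+\sigma}$.

Construct $J$ and $f$ as in (i), now with $a=\frac12\min(\sigma,\beta)$. For $0<t\le1$,
$$
\w_\beta(f^{(\alpha)},t)_p^p\le C\sum_{j\in J}\Big(\w(1/s_j)\min(1,ts_j)^{\beta+\sigma}\Big)^p.
$$
Each term is at most $\w(t)^p$, since $\w$ is a $\beta$-majorant. Along $J$, the numbers $b_js_j^{-\sigma}$ decrease geometrically and the numbers $b_js_j^\beta$ increase geometrically. Hence the part of the sum with $ts_j\ge1$ is at most $C$ times its first term, and the part with $ts_j<1$ is at most $C$ times its last term. Thus $cf\in\mathcal F$, and
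$$
\sup_{f\in\mathcal F}E_n(f)_p\ge cn^{1-\alpha}\Lambda_n(b\one_{[j_0,\infty)}).
$$
For $j<j_0$ we have $b_j\le Cb_{j_0}$. By \eqref{L2} and \eqref{L3}, the indicator can therefore be dropped. With \eqref{MR}, this proves the lower bound for $E_n$. For $n=\lfloor1/\delta\rfloor$, \eqref{props} gives $E_n(f)_p\le C\w_{\alpha+\beta}(f,\delta)_p$, and the lower bound for the modulus follows.
\end{proof}

\begin{corollary}\label{corLog}
In Theorem~\ref{thSharp}{\rm(ii)}, let $\w(t)=t^\sigma\log^{-\gamma}(B/t)$, where $\gamma>0$ and $B=e^{\gamma/\beta}$. If $\gamma\le1$, the suprema are infinite. Otherwise, as $\delta\to0$,
$$
\sup_{f\in\mathcal F}\w_{\alpha+\beta}(f,\delta)_p\asymp
\begin{cases}
\delta^{\alpha+\gamma-1},&1<\gamma<1/p,\\
\delta^{\alpha+\sigma}\log^{1/p}(1/\delta),&\gamma=1/p,\\
\delta^{\alpha+\sigma}\log^{1/p-\gamma}(1/\delta),&\gamma>1/p,
\end{cases}
$$
with constants depending also on $\gamma$.
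\end{corollary}

\begin{proof}
The choice of $B$ makes $\w$ a $\beta$-majorant. Put $\lambda=U^{-\gamma}$ and $u_0=\log(B/\delta)$. The integral in \eqref{defM} becomes $\int_{u_0}^\infty\Phi((U/u)^\gamma)\,du$, which diverges for $\gamma\le1$. For $\gamma>1$ and $U\ge2u_0$, it is equivalent to $U$, $U\log(U/u_0)$ and $U^{\gamma p}u_0^{1-\gamma p}$ in the three respective cases. For small $\delta$ it equals $1/\delta$ at some $U\ge2u_0$. Solving for $U$ and using $\cM(\w,\delta)=\delta^{-1}U^{-\gamma}$ gives the result.
\end{proof}

\section{Spline approximation. Moduli of smoothness on a segment}

Now $A=[0,1]$. Let $\mathcal S_{m,n}$ be the space of splines of degree $m-1$ and class $C^{m-2}$ with knots $i/n$. Let $\mathcal E_{m,n}(f)_p$ be the distance from $f$ to $\mathcal S_{m,n}$ in $L_p[0,1]$.

\begin{theorem}\label{thS}
Let $r,k\in\N$, and let $f^{(r-1)}$ be absolutely continuous on $[0,1]$. Put $\e_\nu=\mathcal E_{k,\nu}(f^{(r)})_p$. Then
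\begin{equation}\label{eqS}
\mathcal E_{r+k,n}(f)_p\le Cn^{-r}\cR_n(\e),\qquad n\in\N,
\end{equation}
and \eqref{main} holds for $0<\delta\le1$. Relation \eqref{mainsharp} holds for every $k$-majorant $\w$ and $0<\delta\le1/(2r+2k)$.
\end{theorem}

We need two known estimates, due to Oswald \cite{Os} and Kopotun \cite{Kop06}, respectively:
\begin{gather}
\mathcal E_{m,n}(g)_p\le C\w_m(g,1/n)_p,\qquad g\in L_p[0,1],\label{JS}\\
\w_{r+k}(S,1/n)_p\le Cn^{-r}\w_k(S^{(r)},1/n)_p,\qquad S\in\mathcal S_{r+k,n}.\label{NS}
\end{gather}
The first two inequalities in \eqref{props} also hold on a segment for integer orders.

\begin{proof}[Proof of Theorem~\ref{thS}]
Let $g=f^{(r)}$, and let $U_j\in\mathcal S_{k,2^jn}$ be best approximants of $g$. These spaces are nested. The difference $U_{j+1}-U_j$ is a polynomial of degree less than $k$ on each of $2^{j+1}n$ equal intervals. Equivalence of quasi-norms on such polynomials gives
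$$
[U_{j+1}-U_j]_n\le C(2^jn)^\sigma\|U_{j+1}-U_j\|_p.
$$
By Lemma~\ref{lemSum}, \eqref{gU} holds.

Choose $S\in\mathcal S_{r+k,n}$ with $S^{(r)}=U_0$. Since $|\Delta_h^r(f-S)(x)|\le h^{r-1}\int_{x-rh}^x|g-U_0|$, we have
$$
\w_{r+k}(f-S,1/n)_p\le C\w_r(f-S,1/n)_p\le Cn^{-r-\sigma}[g-U_0]_n\le Cn^{-r}\cR_n(\e).
$$
Applying \eqref{JS} to $f-S$ gives \eqref{eqS}. By \eqref{NS},
$$
\w_{r+k}(S,1/n)_p\le Cn^{-r}\big(\w_k(g,1/n)_p+\e_n\big).
$$
Take $n=\lfloor1/\delta\rfloor$ and combine the last two estimates. Then \eqref{JS} for $g$ and \eqref{MR} give \eqref{main}.

For the lower bound, let $f_0$ belong to the periodic class $\mathcal F$ with $\alpha=r$ and $\beta=k$. Put $f(x)=f_0(4\pi x)$. By \eqref{props}, $\w_k(f^{(r)},t)_{L_p[0,1]}\le C\w(t)$. If $(r+k)\delta\le1/2$, the differences of $f$ of order $r+k$ with steps at most $\delta$ are defined on a full period. Hence $\w_{r+k}(f,\delta)_{L_p[0,1]}\ge c\,\w_{r+k}(f_0,\delta)_{L_p(\T)}$, and Theorem~\ref{thSharp}(ii) applies.
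\end{proof}

\section{Algebraic approximation. Ditzian--Totik moduli}

Here $\|\cdot\|_p$ is the quasi-norm of $L_p[-1,1]$, $\vp(x)=\sqrt{1-x^2}$, and $\cP_n$ is the space of algebraic polynomials of degree at most $n$. Put
$$
E_n(g)_{p,w}=\inf_{P\in\cP_n}\|w(g-P)\|_p,\qquad E_n(g)_p=E_n(g)_{p,1}.
$$
Let $\bar\Delta_{h\vp}^kg(x)$ be the $k$th central difference with step $h\vp(x)$, taken to be zero if a node lies outside $[-1,1]$. The Ditzian--Totik modulus and its weighted main part are
\begin{gather*}
\w_k^\vp(g,t)_p=\sup_{0<h\le t}\|\bar\Delta_{h\vp}^kg\|_p,\\
\Omega_k^\vp(g,t)_{p,w}=\sup_{0<h\le t}\|w\bar\Delta_{h\vp}^kg\|_{L_p[-1+2k^2h^2,\,1-2k^2h^2]}.
\end{gather*}
Let $\mathcal A^r$ be the class of $f\in L_p[-1,1]$ such that $f^{(r-1)}$ is locally absolutely continuous in $(-1,1)$ and $\vp^rf^{(r)}\in L_p[-1,1]$.

\subsection{Estimates of the best algebraic approximation and of the moduli}

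\begin{theorem}\label{thA}
Let $r,k\in\N$, $n>r$, $f\in\mathcal A^r$, and $\e_\nu=E_{\nu-r}(f^{(r)})_{p,\vp^r}$. If $P_n\in\cP_n$ is a best approximant of $f$, then
\begin{equation}\label{eqA}
n^rE_n(f)_p+\|\vp^r(f^{(r)}-P_n^{(r)})\|_p\le C\cR_n(\e).
\end{equation}
Moreover,
\begin{equation}\label{eqDT}
\w_{r+k}^\vp(f,1/n)_p\le Cn^{-r}\Big(\Omega_k^\vp(f^{(r)},1/n)_{p,\vp^r}+\cR_n(\e)\Big).
\end{equation}
\end{theorem}

By \eqref{compare}, this improves \eqref{K3}: already the cruder bound in \eqref{compare} removes a factor $(\nu/n)^{1-p}$ from the $\nu$th term of the series.

The following lemma collects known results. Part (a) is from \cite{DLY}, part (b) from \cite{HL}, and part (c) from \cite{DHI} and \cite{DT07}. They are used in the same form in \cite[Section~4]{K18}.

\begin{lemma}\label{lemKnown}
{\rm(a)} $E_n(g)_p\le C\w_k^\vp(g,1/n)_p$ for $n>k$.

{\rm(b)} There is $M=M(p,k)\ge1$ such that for $P\in\cP_n$, $0<t\le1/(Mn)$ and $0\le l<k$,
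$$
\w_k^\vp(P,t)_p\asymp t^l\Omega_{k-l}^\vp(P^{(l)},t)_{p,\vp^l}\asymp t^k\|\vp^kP^{(k)}\|_p.
$$

{\rm(c)} For $1\le l\le k$ we have $\w_k^\vp(g,t)_p\le C\w_l^\vp(g,t)_p\le C\|g\|_p$. Also $\w_k^\vp(g,2t)_p\le C\w_k^\vp(g,t)_p$ and $\Omega_k^\vp(g,t)_{p,\vp^r}\le C\|\vp^rg\|_p$.
\end{lemma}

The exponent $2\sigma$ in \eqref{K3} arises from Nikolskii's inequality near $\pm1$ and from a dilation estimate for $\w_r^\vp$. We avoid both by absorbing the Jacobian of the substitution $x=\cos\theta$ into the function. For $g$ on $(-1,1)$, put
$$
\widetilde g(\theta)=(\sin\theta)^{r+1/p}g(\cos\theta),\qquad0<\theta<\pi,
$$
so that $\|\widetilde g\|_{L_p[0,\pi]}=\|\vp^rg\|_p$. Below, $[\,\cdot\,]_n$ refers to the partition of $[0,\pi]$ into equal intervals $I_1,\dots,I_n$.

\begin{lemma}\label{lemLoc}
If $F\in\mathcal A^r$ and $H=\widetilde{F^{(r)}}$, then $\w_r^\vp(F,1/n)_p\le Cn^{-r-\sigma}[H]_n$.
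\end{lemma}

\begin{proof}
Let $I_i^*=\bigcup_{|l-i|\le r}I_l$, and let $\theta_i$ be the point of $I_i^*$ nearest to $\pi/2$. Let $Q_i$ be the Taylor polynomial of $F$ of degree $r-1$ at $\cos\theta_i$. Suppose that $\theta\in I_i^*$ and that $\tau$ lies between $\theta$ and $\theta_i$. Then $\sin\theta\le\sin\tau$ and $|\cos\theta-\cos\tau|\le Cn^{-1}\sin\tau$. Taylor's formula gives
\begin{align*}
|(F-Q_i)(\cos\theta)|&\le Cn^{1-r}\bigg|\int_\theta^{\theta_i}(\sin\tau)^r|F^{(r)}(\cos\tau)|\,d\tau\bigg|\\
&\le Cn^{1-r}(\sin\theta)^{-1/p}\int_{I_i^*}|H|.
\end{align*}
Raise this to the power $p$ and integrate against $\sin\theta\,d\theta$. We obtain
\begin{equation}\label{local}
\int_{\cos I_i^*}|F-Q_i|^p\,dx\le Cn^{-(r+\sigma)p}\Big(\int_{I_i^*}|H|\Big)^p.
\end{equation}

Now let $0<h\le1/n$. Let $D$ be the interval of those $x\in(-1,1)$ for which $rh\vp(x)/2\le1-|x|$. The nodes of $\bar\Delta_{h\vp}^rF(x)$ have the form $y=x+lh\vp(x)$ with $|l|\le r/2$. On $D$ we have $dy/dx\ge1-|x|/(1+|x|)\ge1/2$. Write $x=\cos\theta$ and $y=\cos\theta'$. By concavity of the sine on $[0,\pi]$,
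$$
\frac{rh}2\sin\theta\ge|x-y|=2\sin\frac{\theta+\theta'}2\sin\frac{|\theta-\theta'|}2\ge\frac{\sin\theta}\pi|\theta-\theta'|.
$$
So $\theta\in I_i$ implies $\theta'\in I_i^*$. Since the difference annihilates $Q_i$, it follows that
$$
\int_{D\cap\cos I_i}|\bar\Delta_{h\vp}^rF|^p\,dx\le C\int_{\cos I_i^*}|F-Q_i|^p\,dx.
$$
Apply \eqref{local} and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
Let $g=f^{(r)}$, and choose $U_j\in\cP_{2^jn-r}$ with $\|\vp^r(g-U_j)\|_p=\e_{2^jn}$. Apply Lemma~\ref{lemPP} to $(U_{j+1}-U_j)(\cos\theta)$ with $a=r+1/p$, $s=2^{j+1}n$, and $2n$ intervals on $\T$. It shows that $\widetilde g$ and $\widetilde U_j$ satisfy the assumptions of Lemma~\ref{lemSum}. Hence $[\widetilde g-\widetilde U_0]_n\le Cn^\sigma\cR_n(\e)$.

Choose $Q\in\cP_n$ with $Q^{(r)}=U_0$, and put $F=f-Q$. By Lemmas~\ref{lemKnown}(a) and~\ref{lemLoc},
\begin{equation}\label{F}
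E_n(f)_p=E_n(F)_p\le C\w_r^\vp(F,1/n)_p\le Cn^{-r}\cR_n(\e).
\end{equation}
Let $R=P_n-Q$, so that $F-R=f-P_n$. By Lemma~\ref{lemKnown}(b),(c),
$$
n^{-r}\|\vp^rR^{(r)}\|_p\le C\w_r^\vp(R,1/(Mn))_p\le C\big(\w_r^\vp(F,1/n)_p+E_n(f)_p\big).
$$
Since $f^{(r)}-P_n^{(r)}=(g-U_0)-R^{(r)}$ and $\e_n\le\cR_n(\e)$, we obtain \eqref{eqA}.

Finally, let $t=1/(Mn)$, with $M$ corresponding to the order $r+k$. By Lemma~\ref{lemKnown}(b),(c),
\begin{align*}
\w_{r+k}^\vp(f,1/n)_p&\le C\big(\w_r^\vp(F,t)_p+\w_{r+k}^\vp(Q,t)_p\big),\\
\w_{r+k}^\vp(Q,t)_p&\le Ct^r\Omega_k^\vp(U_0,t)_{p,\vp^r}\le Cn^{-r}\big(\Omega_k^\vp(g,1/n)_{p,\vp^r}+\e_n\big).
\end{align*}
Together with \eqref{F}, this proves \eqref{eqDT}.
\end{proof}

The next statement follows from \eqref{eqA} and \eqref{compare}. It was obtained in \cite{K18} for $\gamma>2/p-2$.

\begin{corollary}\label{corA}
Let $f\in\mathcal A^r$ and $\gamma>1/p-1$. If $E_n(f^{(r)})_{p,\vp^r}=O(n^{-\gamma})$, then the best approximants $P_n$ of $f$ satisfy
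$$
\|f-P_n\|_p=O(n^{-r-\gamma}),\qquad\|\vp^r(f^{(r)}-P_n^{(r)})\|_p=O(n^{-\gamma}).
$$
\end{corollary}

\subsection{Sharpness in the algebraic case}

\begin{theorem}\label{thASharp}
Let $r\in\N$ and $n>r$. For every non-increasing sequence $\e_\nu\ge0$,
$$
\sup\big\{E_n(f)_p:\ f\in\mathcal A^r,\ E_{\nu-r}(f^{(r)})_{p,\vp^r}\le\e_\nu\ \text{for all }\nu\ge r\big\}\asymp n^{-r}\cR_n(\e),
$$
with constants depending only on $p$ and $r$. In particular, the supremum is infinite for $\e_\nu=\nu^{-\gamma}$ with $0\le\gamma\le1/p-1$.
\end{theorem}

We replace Lemma~\ref{lemLow} by a comparison of a modulus of smoothness at two scales. This way of bounding best approximations from below goes back to Rathore \cite{Ra}; for $p<1$ see \cite{K07,K18}.

\begin{proof}
The upper bound is \eqref{eqA}. Denote the supremum by $X$, and put $s_j=2^jn$ and $b_j=s_j^\sigma\e_{s_j}$. As in the proof of Theorem~\ref{thSharp}(i), it suffices to find $j_0=j_0(p,r)$ such that
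\begin{equation}\label{goal}
X\ge cn^{-r}\e_n\qquad\text{and}\qquad X\ge cn^{1-r}\Lambda_n(b\one_{[j_0,j_1]})\quad\text{for all }j_1>j_0.
\end{equation}

Let $\mathsf T_l$ be the Chebyshev polynomial of degree $l$. By Lemma~\ref{lemKnown}(b),(c), $\|\vp^r\mathsf T_{n+1}^{(r)}\|_p\le Cn^r$. So $c\e_nn^{-r}\mathsf T_{n+1}$ belongs to the class. By \eqref{jensen}, the identity $\int_0^\pi\log\sin\theta\,d\theta=-\pi\log2$, and Jensen's inequality, $E_n(\mathsf T_{n+1})_p\ge c$. This proves the first inequality in \eqref{goal}.

For the second, we use Jackson-type kernels. Fix an integer $N$ with $2N>r+1/p$. For $s\ge2N+r$, let $l$ be the largest odd integer with $2Nl\le s-r$. Let $K_s\in\cP_{s-r}$ be the multiple of $(\mathsf T_l(x/2)/x)^{2N}$ with $\int_{-2}^2K_s=1$. Since $|\mathsf T_l(x/2)|=|\sin(l\arcsin(x/2))|$, we have
$$
0\le K_s(x)\le Cs(1+s|x|)^{-2N},\qquad|x|\le2.
$$
Put
$$
F_s(x)=\int_{-2}^x\frac{(x-t)^{r-1}}{(r-1)!}K_s(t)\,dt,\qquad q_s(x)=\int_{-2}^2\frac{(x-t)^{r-1}}{(r-1)!}K_s(t)\,dt.
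$$
Then $F_s^{(r)}=K_s$, and $q_s$ is a polynomial with leading term $x^{r-1}/(r-1)!$. The bound for $K_s$ gives
\begin{gather}
|q_s(x)|\le C(|x|+1/s)^{r-1},\qquad x\in\R,\label{q1}\\
|F_s(x)-q_s(x)\one_{\{x>0\}}|\le Cs^{1-r}(1+s|x|)^{r-2N},\qquad|x|\le2.\label{q2}
\end{gather}

Let $2^{j_0}\ge2N+r$. Apply Lemma~\ref{lemThin} to $b\one_{[j_0,j_1]}$ with $a=\sigma/2$, and then Lemma~\ref{lemPart}(ii) to $b\one_J$. With $x_i=-\frac12+\frac in$ and $R_i=\sum_{j\in\Gamma_i}b_jq_{s_j}$, define
$$
f(x)=\sum_{i=1}^n\sum_{j\in\Gamma_i}b_jF_{s_j}(x-x_i),\qquad S(x)=\sum_{i=1}^nR_i(x-x_i)\one_{\{x>x_i\}}.
$$
Since $\|K_s(\cdot-x_i)\|_p\le Cs^{-\sigma}$, the argument in \eqref{geom} shows that $cf$ belongs to the class. Put
$$
Z=n^{-r-\sigma}\Big(\sum_im_i^p\Big)^{1/p}\ge cn^{1-r}\Lambda_n(b\one_{[j_0,j_1]}).
$$
It remains to prove that $E_n(f)_p\ge cZ$. By \eqref{q2} and the inequality $(r+\sigma)p\ge1$,
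\begin{equation}\label{fS}
\|f-S\|_p^p\le C\sum_{j\in J}b_j^ps_j^{-(r+\sigma)p}\le C2^{-j_0}Z^p.
\end{equation}

Fix an integer $k>r+\sigma$. For $h\le1/n$, the difference $\bar\Delta_{h\vp}^k$ of the $i$th term of $S$ vanishes unless $|x-x_i|\le k/(2n)$. By \eqref{q1}, it is bounded by $Cm_in^{1-r}$. Hence
\begin{equation}\label{Sup}
\w_k^\vp(S,1/n)_p\le CZ.
\end{equation}

Now let $h=\eta/n$ with $0<\eta<1/(4k)$. Consider those $x$ for which the rightmost node $y=x+kh\vp(x)/2$ lies in $(x_i,x_i+h/2)$. For such $x$ we have $|x|\le3/4$, $\vp(x)>1/2$ and $dy/dx\asymp1$. All other nodes lie in $(x_i-1/n,x_i)\cap(-1,1)$. Therefore $|\bar\Delta_{h\vp}^kS(x)|=|R_i(y-x_i)|$. The leading coefficient of $R_i$ is $m_i/(r-1)!$. By equivalence of quasi-norms on $\cP_{r-1}$,
\begin{equation}\label{Slow}
\w_k^\vp(S,\eta/n)_p^p\ge c\sum_i\int_0^{h/2}|R_i|^p\ge c\,\eta^{(r+\sigma)p}Z^p.
\end{equation}

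Let $P\in\cP_n$ be a best approximant of $S$, and assume also that $\eta\le1/M$. By Lemma~\ref{lemKnown}(b),(c) and \eqref{Sup},
\begin{align*}
\w_k^\vp(S,\eta/n)_p^p&\le CE_n(S)_p^p+C\eta^{kp}\w_k^\vp(P,1/(Mn))_p^p\\
&\le CE_n(S)_p^p+C\eta^{kp}Z^p.
\end{align*}
Since $k>r+\sigma$, comparison with \eqref{Slow} for a small $\eta=\eta(p,r)$ gives $E_n(S)_p\ge cZ$, where $c$ does not depend on $j_0$. Finally, take $j_0$ so large that \eqref{fS} yields $E_n(f)_p\ge cZ$. This proves \eqref{goal}.
\end{proof}

\end{document}
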